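\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}

\newcommand{\rdom}{{\rm rdom}}

\begin{document}

\title{A short proof of the $\frac{2}{5}$-bound on the \\
restrained domination number of cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $S$ of vertices of a graph $G$ is a restrained dominating set if each vertex outside $S$ has both a neighbor in $S$ and a neighbor outside $S$. The least size of such a set is the restrained domination number $\gamma_r(G)$. Bre\v{s}ar and Henning showed, by a long induction involving eleven exceptional graphs, that $\gamma_r(G) \le \frac{2}{5}n$ for every cubic graph $G$ of order~$n$. The Petersen graph attains this bound. We give a short, self-contained proof of their theorem, based on an extremal choice of $S$ and two discharging rules.
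\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph. A set $S \subseteq V(G)$ \emph{dominates} its own vertices and their neighbors, and it is a \emph{dominating set} if it dominates all of $V(G)$. If, moreover, $G - S$ has no isolated vertex, then $S$ is a \emph{restrained dominating set}, or \emph{RD-set}; see~\cite{Domke}. The least size of an RD-set is the \emph{restrained domination number} $\gamma_r(G)$. Our subject is the following problem on \emph{cubic}, that is, $3$-regular, graphs.

\begin{problem}[\cite{BH}]
Find the least constant $c_{\rdom}$ for which every cubic graph $G$ of order $n$ satisfies $\gamma_r(G) \le c_{\rdom}\, n$.
\end{problem}

The Petersen graph gives $c_{\rdom} \ge \frac{2}{5}$, and Hattingh and Joubert~\cite{HJ} obtained $c_{\rdom} \le \frac{5}{11}$ by counting arguments. Bre\v{s}ar and Henning closed the gap, confirming a conjecture from~\cite{He}.

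\begin{theorem}[\cite{BH}]
\label{thm:main}
$c_{\rdom} = \frac{2}{5}$.
\end{theorem}

The proof in~\cite{BH}, the only earlier one known to us, passes through a weighted inequality for graphs with degrees $2$ and~$3$. That inequality needs correction terms for eleven exceptional graphs, and it is established in more than thirty claims, many with nested cases.

We prove Theorem~\ref{thm:main} without this inequality, working in the given cubic graph throughout. An edge count shows that an RD-set $S$ has size at most $\frac{2}{5}n$ precisely when its vertices have, on average, at least as many private neighbors as neighbors in~$S$. For a suitable extremal set, four local exchanges and a discharging argument show that this is so. There are no exceptional graphs and no computer checks, and no earlier result is used.

The device of choosing a smallest dominating set that is extremal for the number of edges it induces, and then trading a vertex for a private neighbor, is classical; compare Bollob\'as and Cockayne~\cite{BC}. Sets that leave some vertices undominated, as in Lemma~\ref{lem:complete} below, also appear in~\cite{BH} as near restrained dominating sets.

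Section~\ref{S:key} states the key result and the edge count. Section~\ref{S:prelim} contains a completion lemma. The key result is proved in Section~\ref{S:proof-key}, and Theorem~\ref{thm:main} is derived from it in Section~\ref{S:proof-main}.

\section{Key result}
\label{S:key}

From now on, $G$ is a cubic graph of order~$n$. Call a set $X \subseteq V(G)$ \emph{admissible} if no vertex of $G$, whether in $X$ or not, has all three of its neighbors in~$X$. Subsets of admissible sets are admissible, and every admissible dominating set is an RD-set.

\begin{theorem}
\label{thm:key}
Every cubic graph of order $n$ has an admissible dominating set of size at most $\frac{2}{5}n$.
\end{theorem}

In standard terms, $X$ is admissible when its complement is a total dominating set. The existence of an admissible dominating set, with no bound on its size, is due to Henning and Southey~\cite{HS}.

\subsection{Notation}

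We write $N(v)$ for the set of neighbors of $v$, and $N[v] = N(v) \cup \{v\}$. For $X \subseteq V(G)$, let $e(X)$ be the number of edges with both ends in~$X$. The sets $X \cup \{v\}$ and $X \setminus \{v\}$ are written $X + v$ and $X - v$.

\subsection{Private and shared vertices}

Let $S$ be an RD-set of~$G$. A vertex outside $S$ has either one or two neighbors in~$S$. We call it \emph{private} in the first case and \emph{shared} in the second. For $v \in S$, let $p(v)$ be the number of private neighbors of $v$, and let $d_S(v) = |N(v) \cap S|$.

\begin{observation}
\label{obs:count}
If $S$ is an RD-set of $G$, then
\[
\sum_{v \in S} \bigl(p(v) - d_S(v)\bigr) = 2n - 5|S|.
\]
\end{observation}
\begin{proof}
Let $n_1 = \sum_{v \in S} p(v)$ be the number of private vertices. Counting the edges that leave $S$ from both sides gives $3|S| - 2e(S) = 2(n - |S|) - n_1$. Thus $n_1 - 2e(S) = 2n - 5|S|$.
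\end{proof}

\section{Preliminary result}
\label{S:prelim}

An admissible set can be made dominating at a cost of one vertex and two edges for each undominated vertex.

\begin{lemma}
\label{lem:complete}
If an admissible set $X$ leaves $k$ vertices undominated, then $G$ has an admissible dominating set $S$ with $|S| \le |X| + k$ and $e(S) \le e(X) + 2k$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k = 0$ being trivial. Passing to a subset, we may assume that no proper subset of $X$ dominates the same vertices as~$X$. Let $u$ be undominated. It suffices to find $x \in N[u]$ such that $X + x$ is admissible, since $X + x$ dominates $u$ and $e(X + x) \le e(X) + 2$.

If $X + u$ is admissible, take $x = u$. Otherwise there is a vertex $x$ with $N(x) = \{u,b,b'\}$ and $b,b' \in X$. Suppose that $X + x$ is not admissible. Then some neighbor of $x$ has its other two neighbors in~$X$. This neighbor is not $u$, so we may assume it is~$b$. But then $X - b$ still dominates $N[b]$, because $x$ is adjacent to~$b'$. This contradicts our assumption on~$X$.
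\end{proof}

\section{Proof of key result}
\label{S:proof-key}

By Lemma~\ref{lem:complete} with $X = \emptyset$, admissible dominating sets exist. Call such a set $S$ \emph{optimal} if $|S|$ is minimum and, subject to this, $e(S)$ is minimum. Claims~\ref{cl:private}--\ref{cl:switch}, and the definitions that accompany them, apply to every optimal set~$S$. Let $S_i = \{v \in S : d_S(v) = i\}$, so that $S = S_0 \cup S_1 \cup S_2$.

When $S$ is modified, admissibility needs checking only at the neighbors of the added vertices, and domination only in the closed neighborhoods of the deleted vertices.

\begin{claim}
\label{cl:private}
Every vertex $v \in S_1 \cup S_2$ has a private neighbor.
\end{claim}
\begin{proof}
Otherwise $S - v$ is a smaller admissible dominating set.
\end{proof}

Call a vertex of $S$ \emph{idle} if it has no private neighbor. By Claim~\ref{cl:private}, an idle vertex lies in $S_0$, and so its three neighbors are shared.

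Call a vertex $v \in S_1 \cup S_2$ \emph{weak} if it has exactly one private neighbor, and denote this neighbor by~$y(v)$. Every vertex of $S_2$ is weak and has no shared neighbor. A weak vertex $v \in S_1$ has exactly one shared neighbor, which we denote by~$m(v)$.

An \emph{anchor} of a weak vertex $v$ is a shared vertex adjacent to $y(v)$ but not to~$v$. A weak vertex with no anchor is \emph{loose}. For every other weak vertex $v$, fix an anchor~$a(v)$. The map $v \mapsto a(v)$ is injective, since $y(v)$ is the only neighbor of $a(v)$ outside $S$, and $v$ is the only neighbor of $y(v)$ in~$S$.

\begin{claim}
\label{cl:loose}
A loose vertex lies in $S_2$ and has no neighbor in $S_2$.
\end{claim}
\begin{proof}
Let $v$ be loose and let $y = y(v)$. Each of the two neighbors of $y$ outside $S$ is private or adjacent to $v$, and so has at most two neighbors in $S - v + y$.

Suppose that $v \in S_1$. Then $S - v + y$ is admissible, as it omits the neighbor $m(v)$ of~$v$. It is dominating, as $m(v)$ is shared. It has size $|S|$ and induces $e(S) - 1$ edges, a contradiction. Hence $v \in S_2$.

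Suppose that $v$ has a neighbor $w \in S_2$. The set $X = S - v - w + y$ is admissible, as it omits the neighbor $w$ of~$v$. Each of $v$ and $w$ keeps a neighbor in $X$, so only $y(w)$ can be undominated. Since $|X| = |S| - 1$ and $e(X) = e(S) - 3$, Lemma~\ref{lem:complete} contradicts the optimality of~$S$.
\end{proof}

\begin{claim}
\label{cl:idle}
If $a(v)$ has an idle neighbor $c$, then $v \in S_1$ and $c$ is adjacent to $m(v)$. In particular, $a(v)$ has at most one idle neighbor.
\end{claim}
\begin{proof}
Write $N(a(v)) = \{y(v),c,d\}$. The vertex $d \in S$ has a shared neighbor, so $d \notin S_2$. Thus each neighbor of $a(v)$ has at most one neighbor in $S$, and $X = S - v - c + a(v)$ is admissible. As $|X| < |S|$, some vertex is not dominated by~$X$. Now $a(v)$ dominates $y(v)$ and $c$, and $v$ keeps a neighbor in $X$ because $c \in S_0$. The undominated vertex is therefore a shared vertex adjacent to both $v$ and~$c$. Hence $v \in S_1$, and this vertex is~$m(v)$. Finally, $c$ is unique, being the only neighbor of $m(v)$ in $S - v$.
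\end{proof}

Call a weak vertex $v \in S_1$ \emph{switchable} if $a(v)$ has an idle neighbor $c$ and $m(v) = a(v^-)$ for some weak vertex~$v^-$. Note that $v^- \ne v$, by the definition of an anchor. For such a vertex $v$, let $v^+$ be the neighbor of $a(v)$ in $S - c$, and put
\[
S^v = S - v - c + a(v) + m(v).
\]
This exchange is shown in Figure~\ref{fig:switch}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[thick,scale=0.9,
  vx/.style={circle,draw,inner sep=1.9pt}]
\foreach \s/\cold/\cnew/\nm in {0/black/white/{$S$}, 7/white/black/{$S^v$}} {
\begin{scope}[xshift=\s cm]
\node[vx,fill=\cold,label=above:{\small $c$}] (c) at (0,1.9) {};
\node[vx,fill=\cnew,label=above left:{\small $m(v)$}] (m) at (-1,1.1) {};
\node[vx,fill=\cnew,label=above right:{\small $a(v)$}] (a) at (1,1.1) {};
\node[vx,fill=\cold,label=below:{\small $v$}] (v) at (-0.6,0) {};
\node[vx,fill=white,label=below:{\small $y(v)$}] (y) at (0.6,0) {};
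\node[vx,fill=white,label=below:{\small $y(v^-)$}] (z) at (-2.4,1.1) {};
\node[vx,fill=black,label=below:{\small $v^+$}] (d) at (2.4,1.1) {};
\draw (c)--(m)--(v)--(y)--(a)--(c);
\draw (z)--(m);
\draw (a)--(d);
\node at (0,-1.1) {\nm};
\end{scope}
}
\end{tikzpicture}
\caption{The sets $S$ and $S^v$ (black vertices) near a switchable vertex $v$}
\label{fig:switch}
\end{figure}

\begin{claim}
\label{cl:switch}
If $v$ is switchable, with $c$ as above, then the following hold.
\begin{enumerate}
\item[{\rm (a)}] The set $S^v$ is optimal.
\item[{\rm (b)}] Every vertex outside $N(c)$ that is shared for $S$ is shared for $S^v$.
\item[{\rm (c)}] Every vertex other than $v^+$ that is loose for $S^v$ is loose for $S$.
\end{enumerate}
\end{claim}
\begin{proof}
We have $N(a(v)) = \{c, v^+, y(v)\}$ and $N(m(v)) = \{c, v, y(v^-)\}$, and these two sets meet only in~$c$.

(a) The vertex $c$ has no neighbor in $S$, and each of the other four vertices just listed has at most one. Hence $S^v$ is admissible. By the proof of Claim~\ref{cl:idle}, the set $S - v - c + a(v)$ dominates every vertex except $m(v)$, so $S^v$ is dominating. The exchange loses one induced edge, at $v$, and gains only the edge $a(v)v^+$. Thus $|S^v| = |S|$ and $e(S^v) = e(S)$.

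(b) Such a vertex is neither equal nor adjacent to any of $v$, $c$, $a(v)$ and~$m(v)$.

(c) Let $w \ne v^+$ be loose for~$S^v$. By Claim~\ref{cl:loose} it has two neighbors in $S^v$, so it is not $a(v)$ or~$m(v)$. It is not adjacent to either of them, as $w \ne v^+$. Hence $w \in S_2$, and $w$ has the same private neighbor for both sets. If $w$ were not loose for $S$, then $a(w) \notin N(c)$ by Claim~\ref{cl:idle}. By (b), $a(w)$ would then be an anchor of $w$ for $S^v$, a contradiction.
\end{proof}

We now fix an optimal set $S$ with as few loose vertices as possible.

\begin{claim}
\label{cl:apart}
No switchable vertex is adjacent to a loose vertex.
\end{claim}
\begin{proof}
Suppose that a switchable vertex $v_1$ is adjacent to a loose vertex~$w$. Let $c$ be the idle neighbor of $a(v_1)$, let $v_2 = v_1^+$ and $v_3 = v_1^-$, and write $N(c) = \{m(v_1), a(v_1), t\}$.

As $w \in S_2$ has no shared neighbor, it has only one neighbor in $S^{v_1}$, and so it is not loose for~$S^{v_1}$. By Claim~\ref{cl:switch}(c) and the choice of $S$, the vertex $v_2$ must be loose for~$S^{v_1}$. In particular, it has a neighbor in $S^{v_1}$ besides~$a(v_1)$, and this neighbor lies in~$S$. So, with respect to $S$, the vertex $v_2$ is a weak vertex of $S_1$ with $m(v_2) = a(v_1)$.

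The anchor $a(v_2)$ exists by Claim~\ref{cl:loose}. It lies in $N(c)$, for otherwise it would remain an anchor for $S^{v_1}$ by Claim~\ref{cl:switch}(b). Moreover, $y(v_2)$ is the private neighbor of $v_2$ for $S^{v_1}$ as well, so it is adjacent to neither $m(v_1)$ nor~$a(v_1)$. Hence $a(v_2) = t$.

Since $a(v_3) = m(v_1)$, the vertices $v_1,v_2,v_3$ have distinct anchors and are therefore distinct. Claim~\ref{cl:idle} gives $v_3 \in S_1$ and $m(v_3) \in N(c)$. The only neighbors of $m(v_1)$ and $a(v_1)$ in $S - c$ are $v_1$ and $v_2$, so $m(v_3) = t$. We have shown that
\[
a(v_i) = m(v_{i+1}) \in N(c) \qquad \text{for all $i$ modulo $3$}.
\]
Thus each $v_i$ is switchable, with $v_i^+ = v_{i+1}$.

The vertex $w$ is adjacent to $v_1$ but, by admissibility, not to all of $v_1,v_2,v_3$. Choose $i$ so that $w$ is adjacent to $v_{i+1}$ but not to~$v_i$. Then $w$ and $v_{i+1}$ are adjacent vertices of the optimal set $S^{v_i}$, each with two neighbors in that set. By Claim~\ref{cl:loose}, neither is loose for~$S^{v_i}$. By Claim~\ref{cl:switch}(c), $S^{v_i}$ has fewer loose vertices than $S$, a contradiction.
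\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Give each vertex $v \in S$ the charge $p(v) - d_S(v)$, and move charge by the following rules.
\begin{enumerate}
\item[(R1)] Each weak vertex $v$ that is not loose takes $\frac{1}{2}$ from each non-idle neighbor of $a(v)$ in~$S$.
\item[(R2)] Each loose vertex takes $\frac{1}{2}$ from each of its two neighbors in~$S$.
\end{enumerate}
Since $v \mapsto a(v)$ is injective, a vertex pays at most $\frac{1}{2}$ for each neighbor that is shared or loose, and nothing else. We check that every vertex $v \in S$ ends with nonnegative charge.

If $v \in S_0$ is idle, then its charge stays~$0$. If $v \in S_0$ is not idle, then it starts with at least $1$ and has at most two shared neighbors, so it pays at most~$1$.

If $v \in S_2$, then it starts with~$-1$. It has no shared neighbor and, by Claim~\ref{cl:loose}, no loose neighbor, so it pays nothing. It receives $1$, by (R2) if it is loose, and by (R1) and Claim~\ref{cl:idle} otherwise.

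If $v \in S_1$ is not weak, then it starts with $1$ and pays at most~$\frac{1}{2}$.

If $v \in S_1$ is weak, then it starts with $0$ and pays at most~$1$. By Claims~\ref{cl:loose} and~\ref{cl:idle}, it receives at least~$\frac{1}{2}$. Its final charge can thus be negative only if $a(v)$ has an idle neighbor and $v$ pays under both rules. But then $v$ is switchable and adjacent to a loose vertex, contrary to Claim~\ref{cl:apart}.

The total charge is therefore nonnegative. By Observation~\ref{obs:count} it equals $2n - 5|S|$, and so $|S| \le \frac{2}{5}n$.
\end{proof}

\section{Proof of main result}
\label{S:proof-main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Admissible dominating sets are RD-sets, so Theorem~\ref{thm:key} gives $\gamma_r(G) \le \frac{2}{5}n$ for every cubic graph $G$ of order~$n$. Hence $c_{\rdom} \le \frac{2}{5}$.

For the reverse inequality, let $S$ be an RD-set of the Petersen graph. A vertex dominates four of the ten vertices, so $|S| \ge 3$. Suppose that $|S| = 3$. By Observation~\ref{obs:count}, exactly $5 + 2e(S)$ of the seven vertices outside $S$ are private. Thus $2 - 2e(S)$ are shared, and $e(S) \le 1$. The graph has diameter~$2$, so each of the $3 - e(S)$ nonadjacent pairs in $S$ has a common neighbor. These common neighbors lie outside $S$ because $e(S) \le 1$, and they are distinct because $S$ is an RD-set. Hence $3 - e(S) \le 2 - 2e(S)$, which is impossible. So $|S| \ge 4$, and $c_{\rdom} \ge \frac{2}{5}$.
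\end{proof}

\begin{thebibliography}{9}

\bibitem{BC} B. Bollob\'as and E. J. Cockayne, Graph-theoretic parameters concerning domination, independence, and irredundance. \emph{J. Graph Theory} \textbf{3} (1979), 241--249.

\bibitem{BH} B. Bre\v{s}ar and M. A. Henning, Best possible upper bounds on the restrained domination number of cubic graphs. arXiv:2403.17129 (2024).

\bibitem{Domke} G. S. Domke, J. H. Hattingh, S. T. Hedetniemi, R. C. Laskar, and L. R. Markus, Restrained domination in graphs. \emph{Discrete Math.} \textbf{203} (1999), 61--69.

\bibitem{HJ} J. H. Hattingh and E. J. Joubert, Restrained domination in cubic graphs. \emph{J. Comb. Optim.} \textbf{22} (2011), 166--179.

\bibitem{He} M. A. Henning, Bounds on domination parameters in graphs: a brief survey. \emph{Discuss. Math. Graph Theory} \textbf{42} (2022), 665--708.

\bibitem{HS} M. A. Henning and J. Southey, A note on graphs with disjoint dominating and total dominating sets. \emph{Ars Combin.} \textbf{89} (2008), 159--162.

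\end{thebibliography}

\end{document}
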